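# A quenched scaling limit for the critical vacant set of random walk under a first moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi and Sen found the annealed scaling limit of the critical vacant set of a random walk on a random regular graph. They conjectured that it extends to degree sequences with finite third moment, and to power laws with exponent in $(3,4)$. We prove this conjecture, with the necessary finite-size centring of the critical window, and strengthen it in two ways. For the configuration model we assume only that the degree law and its mean converge and that the limit is supercritical. We also show that the scaling limit holds conditionally on the graph, which is new even for regular graphs.

## 1. Introduction

### 1.1 Previous results

Let $d_1,\dots,d_n$ be a degree sequence, depending on $n$, with even sum $\ell$. Let $n_k$ be the number of vertices of degree $k$, let $D_n$ be the degree of a uniform vertex, and put $\operatorname{vol}(S)=\sum_{v\in S}d_v$. The *configuration model* is the multigraph given by a uniform pairing of the $\ell$ half-edges.

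For a graph $H$, let $\mathcal C_1(H),\mathcal C_2(H),\dots$ be its components in decreasing order of size, with ties broken by labels. Give each the graph distance and the uniform probability measure, and set
$$\mathbf Z(H)=\big(n^{-2/3}|\mathcal C_i(H)|,\ n^{-1/3}\mathcal C_i(H)\big)_{i\ge1}.$$
The second factor rescales distances, and missing components are replaced by points. We use the product topology, with the Gromov–Hausdorff–Prokhorov (GHP) distance on the spaces.

**Theorem A** (Bhamidi–Sen [7]; Dhara–van der Hofstad–van Leeuwaarden–Sen [14]). *Suppose that*
$$D_n\Rightarrow \tilde D,\quad \mathbb P(\tilde D=1)>0,\quad \mathbb ED_n^3\to\mathbb E\tilde D^3<\infty,\quad \frac1\ell\sum_v d_v(d_v-1)=1+\frac{\lambda+o(1)}{n^{1/3}}.\tag{Crit}$$
*Then the configuration model $G$ satisfies $\mathbf Z(G)\Rightarrow\mathbf Z(\tilde D,\lambda)$ and $\sum_i|\mathcal C_i(G)|^2=O_P(n^{4/3})$.*

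The metric convergence is [7, Theorem 2.2], proved jointly with the sizes in [7, Section 9]. The last bound follows from [14, Theorem 1]. The limiting spaces are the $\mathbf M^{\tilde D}(\lambda)$ of [7]. Up to scaling they are the Erdős–Rényi limits of [1]. The limiting sizes are almost surely positive and distinct [3, 18].

The *vacant set* of a random walk is the set of vertices it has not visited. The following is known about it.

- For random regular graphs, the phase transition was proved in [11, 13] and the critical window was found in [10]. The annealed scaling limit is [7, Theorem 2.6].
- Wassmer [23] proved the phase transition on the Erdős–Rényi giant component.
- Černý and Hayder [9] extended the phase transition and the annealed scaling limit to configuration models with bounded degrees, all at least 3. To our knowledge this is the strongest previous result.

Conjecture 2.7 of [7] concerns supercritical degree sequences with convergent second moment. It predicts a phase transition, and an Erdős–Rényi limit when third moments converge. Following van der Hofstad, it predicts the same limit when $\mathbb P(D=k)\sim Ck^{-\tau}$ with $3<\tau<4$, although critical percolation then lies in a different universality class.

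### 1.2 New results

Our only assumption is
$$D_n\Rightarrow D,\qquad \mathbb ED_n\to\mu:=\mathbb ED<\infty,\qquad \mathbb E[D(D-2)]\in(0,\infty].\tag{A}$$
Degrees $0$, $1$ and $2$ are allowed, as is infinite variance.

Put $p_k=\mathbb P(D=k)$, $g(x)=\mathbb Ex^D$ and $f=g'/\mu$. Let $\xi<1$ be the smallest fixed point of $f$ in $[0,1]$. By strict convexity there is a unique $x_\star\in(\xi,1)$ with $f'(x_\star)=1$.

Take a Galton–Watson tree with offspring generating function $f$, and attach an extra vertex $o^-$ to its root $o$. Let $\beta$ be the probability, given the tree, that simple random walk from $o$ never hits $o^-$. The tree is almost surely transient when infinite [20]. Hence $L(s)=\mathbb Ee^{-s\beta}$ decreases strictly from $1$ to $\xi$. Define $\kappa$, $y(u)$ and $u_\star$ by
$$\kappa=\mu(1-\xi^2),\qquad y(u)=L(u/\kappa),\qquad y(u_\star)=x_\star .$$
Up to the time scale, this is Tassy's critical equation for random interlacements on the tree [22]. A subscript $n$ denotes the same objects with $D_n$ in place of $D$. In particular, $u_{\star,n}$ is deterministic, and is defined for large $n$.

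For $y\in(\xi,1)$, let $D[y]$ have generating function
$$w\mapsto 1-g(y)+g\big(y-f(y)+wf(y)\big).$$

Start a simple random walk $X$ at a uniform vertex of the largest component $\mathcal K$ of $G$. At each step it follows a uniform half-edge at its current vertex. Let $V(u)=[n]\setminus\{X_0,\dots,X_{\lfloor un\rfloor}\}$.

**Theorem 1.** *Let $G$ be the configuration model and assume (A).*

*(a) Fix $u>0$, put $y=y(u)$, and let $y^-$ be the smallest $z\in[0,1]$ with $z-f(z)=y-f(y)$. Then $|\mathcal C_1(G[V(u)])|/n\to g(y)-g(y^-)$ in probability. The limit is positive exactly when $u<u_\star$.*

*(b) Suppose $n^{1/3}(u_{\star,n}-u_n)\to a\in\mathbb R$, and put $\lambda=af''(x_\star)|y'(u_\star)|$. For every bounded continuous $\Phi$,*
$$\mathbb E\big[\Phi\big(\mathbf Z(G[V(u_n)])\big)\,\big|\,G\big]\longrightarrow\mathbb E\,\Phi\big(\mathbf Z(D[x_\star],\lambda)\big)\quad\text{in probability}.$$
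*This remains true if we also condition on all but the last $\lceil n^{0.99}\rceil$ steps of the walk.*

*(c) Let $\eta_n=\sum_k k|n_k/n-p_k|$. Then $\eta_n\to0$ and $|u_{\star,n}-u_\star|=O(\eta_n\log^3(1/\eta_n))$.*

*(d) If $\sup_n\mathbb ED_n^2<\infty$, then (a) and (b) also hold for the uniform simple graph with these degrees.*

**Remarks.**

1. For $r$-regular graphs, $\beta=(r-2)/(r-1)$. This gives $u_\star=r(r-1)\log(r-1)/(r-2)^2$ and $\lambda=a(r-2)^2/(r(r-1))$. Averaging (b) over $G$ recovers [7, Theorem 2.6].

2. The conjecture in [7] centres the window at $u_\star$, which requires a rate of convergence of the degrees. For example, a regular sequence together with $b_n=o(n)$ isolated vertices has $u_{\star,n}=(1-b_n/n)u_\star$. By (c), one may centre at $u_\star$ whenever $\eta_n=o(n^{-1/3}\log^{-3}n)$.

3. That rate holds in probability for i.i.d. degrees with $\mathbb ED^{2+\varepsilon}<\infty$ for some $\varepsilon\in(0,1)$, and so for every exponent $\tau>3$. Indeed, splitting at $k=n^{1/3}$ and using Cauchy–Schwarz gives $\sum_kk\min(2p_k,\sqrt{p_k/n})=O(n^{-1/3-\varepsilon/6})$.

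The quenched statement rests on a strengthening of Theorem A itself. A *query algorithm* repeatedly chooses a half-edge whose partner is unknown and reveals that partner. Its choices and its decision to stop may depend on earlier answers and on independent randomness. Its *blobs* are the components, having at least one edge, of the graph of revealed edges.

**Theorem 2.** *Assume (Crit), and run a query algorithm on the configuration model $G$. Suppose that, with probability tending to one, its final blobs satisfy*
$$\sum_B\operatorname{vol}(B)^3\le n/\log^4n.\tag{1}$$
*Then the conditional law of $\mathbf Z(G)$, given the algorithm's randomness and all its answers, converges weakly in probability to the law of $\mathbf Z(\tilde D,\lambda)$.*

### 1.3 Method and conventions

If time is measured by the number of distinct edges crossed, the degree statistics of the unvisited vertices do not depend on how the walk moves (Section 3). It is therefore enough to estimate one statistic of the walk accurately. We do this with a coupling whose error does not involve the maximum degree (Section 4). This gives the annealed limit (Section 5). For the quenched limit, we use Theorem 2 (Section 6) to show that two walks which separate shortly before the end leave asymptotically independent large components (Section 7).

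Besides Theorem A and standard inequalities, we use two published results.

- **Giant component** [8, Theorem 1]. If $D_n\Rightarrow D$, $\mathbb ED_n\to\mathbb ED\in(0,\infty)$ and $\mathbb P(D\ge3)>0$, then $|\mathcal C_1(G)|/n\to1-g(\xi)$ and $|\mathcal C_2(G)|/n\to0$ in probability. Here $\xi=1$ is allowed.
- **Simplicity** [16]. If $\sum_v d_v^2=O(\ell)$ and $\ell\to\infty$, then $\liminf\mathbb P(G\text{ is simple})>0$.

Conditioned on being simple, $G$ is uniform. Parts (a) and (b) assert convergence in probability, so (d) follows from them and the second result.

Constants $c,C>0$ do not depend on $n$, which is taken large. "Whp" means with probability tending to one. A statement holds "whp on $\mathcal E$" if the probability that $\mathcal E$ occurs and the statement fails tends to zero. A half-edge is *unpaired* if its partner has not been revealed. When applying limit theorems we pad degree sequences with zeros to length $n$. Theorem A applies conditionally to random sequences satisfying (Crit) in probability, by passing to subsequences.

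## 2. Returns on the tree

Bounds of the following type go back to Piau [21]. We need uniformity in $n$, so we give a proof. The counting argument is that of Chen and Peres [12].

**Lemma 3.** *Let $\tau$ be the hitting time of $o^-$. Averaged over the tree, $\mathbb P(j<\tau<\infty)\le Ce^{-cj^{1/3}}$, uniformly for $f$ and all $f_n$ with $n$ large.*

*Proof.* Let $\zeta_1,\zeta_2,\dots$ be independent offspring numbers. Truncation and Hoeffding's inequality give uniform $\varepsilon,c_0>0$ such that
$$\mathbb P(\zeta_1+\dots+\zeta_m\le(1+\varepsilon)m)\le e^{-c_0m}.$$
A finite connected set $S$ in the tree, with $m$ vertices and $b$ children outside $S$, has $b+1$ boundary edges and volume $2m+b-1$. Call a vertex *bad* if it is the vertex nearest $o$ of such a set with $m\ge R(b+1)$.

Encode a set $S\ni o$ by searching it breadth first and recording whether each child encountered belongs to $S$. The resulting word has length $m-1+b$ and contains $b$ rejections. For a fixed word, the search it prescribes reveals independent offspring numbers, and the first $m$ of them must sum to $m-1+b$. So, for large $R$,
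$$\mathbb P(o\text{ is bad})\le\sum_{m\ge R}\sum_{b\le m/R}\binom{2m}{b}e^{-c_0m}\le Ce^{-cR}.$$
The descendants of each newly visited vertex form a fresh Galton–Watson tree. The walk therefore meets a bad vertex within $j$ steps with probability at most $C(j+1)e^{-cR}$.

Every finite set $S$ of non-bad vertices has at least $\operatorname{vol}(S)/(3R)$ boundary edges. By Cheeger's inequality, the walk killed at bad vertices and at $o^-$ has operator norm at most $1-1/(18R^2)$. On $\{\tau=j+1\}$ the walk is at $o$ at time $j$, so
$$\mathbb P(\tau=j+1)\le C(j+1)e^{-cR}+e^{-j/(18R^2)}.$$
Take $R=j^{1/3}$ and sum. ∎

*Proof of Theorem 1(c).* Scheffé's lemma gives $\eta_n\to0$. We have $|\mu_n-\mu|\le\eta_n$, and the two offspring laws are at total variation distance $O(\eta_n)$. Thus $f_n-f$ and each of its derivatives are $O(\eta_n)$ on compact subsets of $[0,1)$. Since $f'(\xi)<1$ and $f''(x_\star)>0$, both $\xi_n-\xi$ and $x_{\star,n}-x_\star$ are $O(\eta_n)$.

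Run a Poisson($s$) number of independent walks on one tree. The probability that they all hit $o^-$ is $L(s)$. Couple the trees for $f$ and $f_n$ along the first $J$ steps of these walks. Lemma 3 gives
$$|L_n(s)-L(s)|\le Cs\big(J\eta_n+e^{-cJ^{1/3}}\big).$$
Take $J$ to be a large multiple of $\log^3(1/\eta_n)$ and use $L'<0$. ∎

It also follows that $\beta_n\Rightarrow\beta$. Hence $y_n\to y$ and $y_n'\to y'$ locally uniformly.

## 3. Explorations

Assume (A) in Sections 3–5. An *exploration* is a query algorithm that starts with one visited vertex, chosen independently of $G$, and queries only half-edges at visited vertices. The vertex carrying each revealed partner becomes visited. A random walk from that vertex is an example, as it makes a query whenever it crosses a new edge.

Let $\sigma$ be the total number of queries. After $j$ queries, let $N_k(j)$ count the unvisited vertices of degree $k$, and put
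$$x_j=\sqrt{1-2j/\ell},\qquad S_j=\sum_kkN_k(j),\qquad A_j=\ell x_j^2-S_j .$$
So $A_j$ counts the unpaired half-edges at visited vertices. This parametrisation appears in Janson and Luczak [17]. Define $\bar x\in(\xi,1)$ by $1-\bar x^2=\frac23(1-\xi^2)$.

**Lemma 4.** *The following hold uniformly over explorations.*

*(i) If $x_j\ge\bar x$, then $\mathbb P(\sigma\ge j,\ A_j\le cj)\le e^{-cj}$.*

*(ii) Fix $x'<1$. With probability $1-O(n^{-3})$, for all $j\le\sigma$ and all $k$,*
$$|N_k(j)-n_kx_j^k|\le\sqrt n\log n .$$
*On the same event, whenever also $x_j\le x'$, all unvisited vertices have degree at most $\log^2n$, and*
$$S_j=\ell x_jf_n(x_j)+O(\sqrt n\log^5n).$$

*Proof.* Put $\Pi_k(i,j)=\prod_{h=i}^{j-1}\big(1-k/(\ell-2h-1)\big)_+$. For fixed $j$, the process $N_k(i)\Pi_k(i,j)$, $i\le j$, stopped at $\sigma$, is a martingale with increments bounded by $1$.

For $m\ge2$ and $k\ge1$,
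$$\Big(1-\frac k{m-1}\Big)_+\le\Big(1-\frac1{m-1}\Big)^k\le\Big(1-\frac2m\Big)^{k/2}.$$
When $m\ge4k$, the logarithms of the two outer expressions differ by $O(k^2/m^2)$. Multiplying over $m=\ell-2h$ gives
$$0\le x_j^k-\Pi_k(0,j)\le x_j^k\min\Big(1,\frac{Ck^2}{\ell x_j^2}\Big)\le\frac{Ck}{\sqrt\ell}.$$
The middle bound is trivial when $\ell x_j^2<4k$. Since $kn_k\le\ell$, the martingale starts at $n_kx_j^k+O(\sqrt n)$. Azuma's inequality and a union bound give the first assertion of (ii), the case $k=0$ being trivial.

Also $\mathbb E[N_k(j);\sigma\ge j]\le n_kx_j^k$. This rules out unvisited degrees above $\log^2n$ when $x_j\le x'$. Summing over $k\le\log^2n$ then gives the formula for $S_j$.

For (i), consider the continuous functions
$$\psi_K(x)=\sum_{k\le K}\frac{kp_k}{\mu}\,\frac{1-x^k}{1-x^2},\qquad x\in[\bar x,1].$$
As $K\to\infty$ they increase to $(1-xf(x))/(1-x^2)>1$ for $x<1$, and to $\mathbb ED^2/(2\mu)>1$ at $x=1$. By compactness, $\min\psi_K>1$ for some $K$. So there is $c_1>0$ such that
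$$\sum_{k\le K}kn_k(1-x_j^k)\ge2(1+c_1)j\qquad\text{whenever }x_j\ge\bar x.$$
Now $A_j\ge\sum_{k\le K}k(n_k-N_k(j))-2j$. Apply Azuma's inequality over $j$ steps, with deviation $c_1j$, to the martingale $\sum_{k\le K}kN_k(i)\Pi_k(i,j)$. ∎

For related mixing estimates on simple random graphs, see [2, 5, 15]. The version we need follows from Lemma 4.

**Lemma 5.** *Whp $|\mathcal K|\ge cn$, every other component has at most $C\log n$ edges,*
$$\operatorname{vol}(\mathcal K)=n\kappa_n+O(\sqrt n\log^5n),$$
*and the walk on $\mathcal K$ has spectral gap $\gamma\ge c/\log^2n$.*

*Proof.* Explore the whole component of a vertex, so that $\sigma$ is its number of edges and $A_\sigma=0$. Apply Lemma 4 to all $n$ starting vertices. Whp every component has $\sigma\le C\log n$ or $x_\sigma<\bar x$. A component of the second kind has linear volume, and hence linear size, because $D_n$ is uniformly integrable. By the giant component theorem, $\mathcal K$ is whp the unique component of this kind.

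Put $\Delta=\sqrt n\log^5n$. For $j\le\sigma$ with $x_j\le\bar x$,
$$A_j=\ell x_j(x_j-f_n(x_j))+O(\Delta).\tag{2}$$
Concavity gives $(x-f_n(x))/(x-\xi_n)\ge c$ on $[0,\bar x]$. If $x_\sigma\ge\xi_n$, then (2) at $j=\sigma$ yields $\ell(x_\sigma^2-\xi_n^2)=O(\Delta)$.

If $x_\sigma<\xi_n$, take the largest $j$ with $x_j^2\ge(x_\sigma^2+\xi_n^2)/2$. If $x_j\ge\xi_n$, then $\xi_n^2-x_\sigma^2\le4/\ell$. Otherwise $\xi_n/\sqrt2\le x_j<\xi_n$, and (2) with $A_j\ge0$ gives $\ell(\xi_n^2-x_j^2)=O(\Delta)$. In all cases $2\sigma=\ell(1-\xi_n^2)+O(\Delta)$, as claimed.

For the gap, fix a set $F$ of $b\ge1$ half-edges. Explore from a vertex carrying one of them, querying every available half-edge outside $F$. Suppose $F$ is the set of outgoing half-edges of a connected set $S$ with $j$ internal edges. Then $\sigma=j$ and $A_j=b$. By Lemma 4(i), the probability that some such $S$ has $x_j\ge\bar x$ and $j\ge C_0b\log n$ is at most
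$$\sum_{b\ge1}\ell^b\sum_{j\ge C_0b\log n}e^{-cj}=o(1)$$
for large $C_0$. The condition $x_j\ge\bar x$ holds whenever $\operatorname{vol}(S)\le\operatorname{vol}(\mathcal K)/2$. Since conductance is attained on a connected set, it is at least $c/\log n$. Cheeger's inequality finishes the proof. ∎

Let $\tilde X$ be the walk with its steps taken at the times of a rate-one Poisson process. Write $P(\cdot,\cdot)$ for the transition matrix, $\pi$ for the stationary law on $\mathcal K$, and $\tau_A$ for the hitting time of $A$ by $\tilde X$. Put
$$T=\log^4n.$$
On the event of Lemma 5, for $x\in\mathcal K$ and $A\subset\mathcal K$,
$$\|P_x(\tilde X_T\in\cdot)-\pi\|_{TV}\le n^{-10},\qquad P_x(\tau_A>r)\le\ell e^{-\gamma\pi(A)r}.\tag{3}$$
The second bound holds because $\operatorname{Var}_\pi\phi\ge\pi(A)\|\phi\|_\pi^2$ for every $\phi$ vanishing on $A$.

## 4. The number of vacant vertices of one degree

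From now on we take $X_0$ uniform on $[n]$ and independent of $G$, and put $\mathcal E=\{X_0\in\mathcal K\}$. A walk at an isolated vertex stays there. The law in Theorem 1 has density $n\mathbf 1_{\mathcal E}/|\mathcal K|$ with respect to this one, and $|\mathcal K|\ge cn$ whp. So it suffices to prove our statements on $\mathcal E$.

Let $u_n\to u\in(0,\infty)$, and abbreviate
$$t=\lfloor nu_n\rfloor,\qquad V=V(u_n),\qquad s=u_n/\kappa_n,\qquad y_n=L_n(s).$$

**Proposition 6.** *Fix $k\ge3$ with $p_k>0$. On $\mathcal E$, the number of vertices of degree $k$ in $V$ is $n_ky_n^k+O_P(\sqrt n\log^6n)$.*

*Proof.* By time $t$ the walk $\tilde X$ makes $t+O_P(\sqrt n)$ steps. So it suffices to treat the number $N$ of degree-$k$ vertices missed by $\tilde X[0,t]$. In Steps 1 and 2, fix a graph satisfying Lemma 5 and a starting point in $\mathcal K$.

*Step 1: concentration given the graph.* By (3), after discarding the first $T$ units of time,
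$$\Big|E_x|A\cap\tilde X[0,r]|-E_\pi|A\cap\tilde X[0,r]|\Big|\le T+2$$
for all $A$, $r$ and $x\in\mathcal K$. Consider the Doob martingale of $N$ at integer times, and let $J_i$ be the number of steps in $(i-1,i]$. Omit the vertices visited in that interval, and restart the walk from $\pi$ at time $i$. This changes the martingale's value at time $i$ by at most $T+2+J_i$, and produces a quantity known at time $i-1$. Each increment therefore has variance $O(T^2)$, and
$$N=E_\pi N+O_P(T\sqrt n).\tag{4}$$

*Step 2: hitting one vertex.* This is an exponential approximation in the spirit of [4]. For $d_v=k$, put
$$e_v=\sum_xP(v,x)P_x(\tau_v>T).$$
For $v\in\mathcal K$, let $h(r)=P_\pi(\tau_v>r)$. Reversibility gives
$$-h'(r)=\pi_v\sum_xP(v,x)P_x(\tau_v>r).$$
Thus $h(T)=1-O(T/n)$ and $-h'(T)=\pi_ve_v$.

By the spectral theorem, $h(r)=\sum_ib_ie^{-\theta_ir}$ with $b_i\ge0$ and $\sum_i b_i\le1$. Here $\theta_1\le\theta_2\le\dots\le2$ are the eigenvalues of $I-P$ restricted to $\mathcal K\setminus\{v\}$. Interlacing gives $\theta_2\ge\gamma$. So, for $r\ge T$, the terms with $i\ge2$ contribute $O(n^{-10})$ to both $h$ and $h'$. It follows that
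$$b_1e^{-\theta_1T}=1-O(T/n),\qquad\theta_1=\pi_ve_v+O(T/n^2),$$
and hence $h(t)=e^{-t\pi_ve_v}+O(T/n)$. By Lemma 5, $t\pi_v=sk+O(n^{-1/2}\log^5n)$.

If $v\notin\mathcal K$, then $v$ is vacant. Expected hitting times in its component are $O(\log^2n)$, so $e_v\le n^{-10}$. Altogether,
$$E_\pi N=Y+O(\sqrt n\log^5n),\qquad Y:=\sum_{v:\,d_v=k}e^{-ske_v}.\tag{5}$$

*Step 3: two moments of $Y$.* We claim that, for distinct vertices $v,w$ of degree $k$,
$$\mathbb Ee^{-ske_v}=y_n^k+O(T^3/n),\qquad\mathbb Ee^{-sk(e_v+e_w)}=y_n^{2k}+O(T^3/n).\tag{6}$$

Launch a Poisson($sk$) number of independent walkers from $v$, each with an independent budget of $1+\mathrm{Poisson}(T)$ steps. Given $G$, the probability that they all return within budget is $e^{-ske_v}$. For the second formula, launch an independent family from $w$ as well.

Compare this with the same experiment on one or two disjoint trees, each consisting of a root joined to $k$ independent $f_n$-trees. For one tree the success probability is $(\mathbb Ee^{-s\beta^T})^k$, where $\beta^T=\mathbb P(\tau>\mathrm{Poisson}(T)\mid\text{tree})$. By Lemma 3 this is $y_n^k+O(n^{-10})$.

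Condition on the numbers of walkers and their budgets, and let $M$ be the total budget. Run the walkers in turn, stopping each on its return, and generate both environments as they move. Whenever a new edge is needed, draw a uniform half-edge from all $\ell$, and let $z$ be its vertex. In the tree, give the new vertex degree $d_z$. In the graph, use the drawn half-edge as the partner, redrawing if it is already paired or is the half-edge being queried. The two experiments agree until the first draw for which $z$ has been seen before, counting the starting vertices as seen.

The probability of any redraw is at most $2M^2/\ell$. Suppose instead that the first disagreement involves no redraw. There are at most $M$ choices of step and $M+2$ choices of a seen vertex $z$, and each has probability at most $d_z/\ell$. In both experiments the current walker is then at a vertex of degree $d_z$. Given the whole environment, reversibility bounds its chance of being at its starting point at any specified time by $k/d_z$. So it returns within budget with probability at most $Mk/d_z$.

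The factors $d_z$ cancel. The two success probabilities therefore differ by at most
$$\frac{2M^2}{\ell}+\frac{M(M+2)\,Mk}{\ell}.$$
Since $\mathbb EM^3=O(T^3)$, this proves (6). Hence $\mathbb E(Y-n_ky_n^k)^2=O(nT^3)$. Combine this with (4) and (5). ∎

## 5. The degrees of the vacant graph

We regard a trajectory as recording the half-edges it uses. Its probability given a compatible pairing does not depend on that pairing. So, given the trajectory, the unused half-edges are paired uniformly.

Let $\mathcal F$ be generated by $X[0,t]$ and all edges with an end outside $V$. It follows that, given $\mathcal F$, the graph $G[V]$ is a configuration model with $\mathcal F$-measurable degrees $d_v^V$. This observation is due to Cooper and Frieze [13].

Let $N_{k,i}$ count the $v\in V$ with $d_v=k$ and $d_v^V=i$. Let $\mathcal R\in\mathcal F$ be the event that $d_v\le\log^2n$ for all $v\in V$, and that
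$$\Big|N_{k,i}-n_k\binom ki f_n(y_n)^i\big(y_n-f_n(y_n)\big)^{k-i}\Big|\le n^{0.6}\qquad(0\le i\le k\le\log^2n).\tag{7}$$

**Lemma 7.** $\mathbb P(\mathcal E\,\triangle\,\mathcal R)\to0$.

*Proof.* View the walk as an exploration. Comparing Lemma 4(ii) with Proposition 6 shows that $x_\sigma=y_n+O(n^{-0.49})$ whp on $\mathcal E$. Since $y_n\to y(u)\in(\xi,1)$, Lemma 4(ii) also gives the degree bound and
$$N_k(\sigma)=n_ky_n^k+O(n^{0.51}),\qquad q:=\frac{S_\sigma}{\ell x_\sigma^2}=\frac{f_n(y_n)}{y_n}+O(n^{-0.49}).$$
Given the walk, $\ell x_\sigma^2\ge cn$ half-edges are paired uniformly, and a fraction $q$ of them lie at $V$. For a vacant vertex of degree $k$, the law of $d_v^V$ is thus within total variation distance $O(k^2/n)$ of $\mathrm{Binomial}(k,q)$. So the conditional mean of $N_{k,i}$ is within $O(n^{0.52})$ of the expression in (7). Switching two pairs changes $N_{k,i}$ by at most $4$, and Azuma's inequality for pairings (see [8]) gives (7).

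On $\mathcal E^c$, whp $|V|=n-O(\log n)$. On $\mathcal R$, however, $|V|/n\to g(y(u))<1$. ∎

Write $y=y(u)$. Uniformly on $\mathcal R$, the padded vacant degree distribution converges to $D[y]$. Summing (7), for $r=1,2,3$,
$$\frac1n\sum_{v\in V}d_v^V(d_v^V-1)\cdots(d_v^V-r+1)=g_n^{(r)}(y_n)f_n(y_n)^r+O(n^{-0.39}).\tag{8}$$
Similarly,
$$\frac1n\sum_{v\in V}(d_v-d_v^V)\to\mu f(y)\big(y-f(y)\big)>0.\tag{9}$$

*Proof of Theorem 1(a).* The offspring generating function associated with $D[y]$ is $w\mapsto f(z)/f(y)$, where $z=y-f(y)+wf(y)$. Its fixed points in $[0,1]$ correspond to the solutions $z\in[0,y]$ of $z-f(z)=y-f(y)$. Since $\mathbb P(D[y]\ge3)>0$, the giant component theorem gives the limit $g(y)-g(y^-)$. The function $z-f(z)$ is strictly concave with its maximum at $x_\star$. So $y^-<y$ exactly when $y>x_\star$, that is, when $u<u_\star$. ∎

Now let $u_n$ be as in Theorem 1(b). By (8) and $g_n'=\mu_nf_n$, uniformly on $\mathcal R$,
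$$\frac{\sum_{v\in V}d_v^V(d_v^V-1)}{\sum_{v\in V}d_v^V}=f_n'(y_n)+O(n^{-0.39})=1+\frac{\lambda+o(1)}{n^{1/3}}.$$
The last step uses $f_n'(y_n(u_{\star,n}))=1$ and the convergence of derivatives from Section 2. Also
$$\mathbb P(D[x_\star]=1)=f(x_\star)\,g'\big(x_\star-f(x_\star)\big)>0,$$
and third moments converge by (8). We have shown:
$$\text{uniformly on }\mathcal R,\text{ the degrees of }G[V]\text{ satisfy (Crit) with parameters }(D[x_\star],\lambda).\tag{10}$$
Theorem A now gives the annealed form of Theorem 1(b).

## 6. Proof of Theorem 2

We contract the blobs, apply Theorem A, and undo the contraction. Treating small connected pieces as single vertices is an idea used in [6].

We need a path count, valid in any configuration model. Give the vertices weights $\omega_v\ge0$, and weight a self-avoiding path by the product of its interior weights. Any $r$ disjoint pairs of half-edges are all present with probability $\prod_{i=1}^r(\ell-2i+1)^{-1}$. So, for $1\le r\le\sqrt\ell$,
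$$\mathbb E\big[\text{total weight of paths with $r$ edges}\big]\le C\ell\Big(\frac1\ell\sum_vd_v(d_v-1)\omega_v\Big)^{r-1}.\tag{11}$$
Put $\varepsilon=\log^{-4}n$.

*Step 1: contraction preserves the window parameter.* After $j$ queries, call each blob and each vertex outside the blobs a *unit*. Let $\alpha(B)$ be the number of unpaired half-edges of a unit $B$, and put
$$Q_j=\sum_{\text{units }B}\alpha(B)(\alpha(B)-2),\qquad\Sigma_j=\sum_{\text{blobs }B}\operatorname{vol}(B)^3.$$
Then $Q_0/\ell=(\lambda+o(1))n^{-1/3}$, and $\Sigma_j$ is nondecreasing. Let $\sigma$ be the total number of queries. Let $\sigma'$ be the first $j$ at which $j=\sigma$, or $\Sigma_j>\varepsilon n$, or $|Q_j-Q_0|>n^{2/3}$. For $j<\sigma'$, condition (Crit) gives
$$j\le\varepsilon n,\qquad |Q_j|\le Cn^{2/3},\qquad\sum_B\alpha(B)^3\le Cn,\qquad\max_B\alpha(B)=o(n^{1/3}).$$

Suppose the next query is made at a unit with $\alpha_j$ unpaired half-edges. Joining another unit $B$ changes $Q$ by $2(\alpha_j-2)(\alpha(B)-2)$. Pairing within the same unit changes it by $-4(\alpha_j-2)$. The conditional mean of the increment is therefore
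$$\frac{2(\alpha_j-2)\big(Q_j-\alpha_j(\alpha_j-2)\big)-4(\alpha_j-1)(\alpha_j-2)}{\ell-2j-1}=O\big(\alpha_j n^{-1/3}\big),$$
and its conditional second moment is $O(\alpha_j^2)$.

Apart from the last one, each of the first $\sigma'$ queries produces an edge in a blob $B$ present at time $\sigma'-1$, and has $\alpha_j\le\operatorname{vol}(B)$. Such a blob has at most $\operatorname{vol}(B)$ edges. Hence
$$\sum_{j<\sigma'}\alpha_j^2\le\varepsilon n+o(n^{2/3})=o(n).$$
The total drift up to $\sigma'$ is thus $o(n^{2/3})$, and the martingale part has variance $o(n)$. So $Q_{\sigma'}-Q_0=o_P(n^{2/3})$. Together with (1), this shows that $\sigma'=\sigma$ whp.

Form $\hat G$ by contracting each final blob to one vertex and deleting the revealed edges. Given everything the algorithm has seen, $\hat G$ is a configuration model with degrees $\alpha(B)$. By (1), whp this degree sequence differs from the original in $o(n)$ entries, and its sum of cubes differs by $o(n)$. Moreover,
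$$\frac{Q_\sigma}{\ell-2\sigma}=\frac{\lambda+o_P(1)}{n^{1/3}}.$$
So (Crit) holds in probability, with the same parameters. By Theorem A, the conditional law of $\mathbf Z(\hat G)$ converges to that of $\mathbf Z(\tilde D,\lambda)$. It remains to show that $\mathbf Z(G)$ and $\mathbf Z(\hat G)$ are close in probability.

*Step 2: masses.* The components of $G$ and $\hat G$ correspond bijectively, and contraction does not increase their sizes. Hence $|\mathcal C_i(G)|\ge|\mathcal C_i(\hat G)|$. After division by $n^{2/3}$, both sides have the same limit law. Taking expectations of their arctangents and using tightness gives
$$|\mathcal C_i(G)|-|\mathcal C_i(\hat G)|=o_P(n^{2/3}).$$
The limiting sizes are distinct, so whp $|\mathcal C_i(\hat G)|>|\mathcal C_{i+1}(G)|$. By induction on $i$, whp $\mathcal C_i(\hat G)$ is the contraction of $\mathcal C_i(G)$. The image of the uniform measure on $\mathcal C_i(G)$ is then within total variation distance $1-|\mathcal C_i(\hat G)|/|\mathcal C_i(G)|=o_P(1)$ of uniform.

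*Step 3: distances.* Put $w(B)=\operatorname{vol}(B)$ for blobs and $w(B)=0$ for other units. Let $w_0=(\varepsilon n)^{1/3}$. On (1), the weights $\omega_B=e^{w(B)/w_0}$ satisfy $\omega_B\le1+2w(B)/w_0$. Thus whp
$$\frac1{\ell-2\sigma}\sum_B\alpha(B)(\alpha(B)-1)\,\omega_B\le1+Cn^{-1/3}+C\varepsilon/w_0\le1+C'n^{-1/3}.$$
Fix $K$. By (11), the paths in $\hat G$ of length at most $Kn^{1/3}$ have conditional expected total weight $O(n^{4/3})$. So whp none has weight above $n^2$. Along each of them,
$$\sum_B w(B)\le2w_0\log n+2w_0=o(n^{1/3}).$$
Contraction does not increase distances, and lifting a geodesic from $\hat G$ to $G$ adds at most this sum to its length. The diameter of $\mathcal C_i(\hat G)$ is $O_P(n^{1/3})$. Letting $K\to\infty$, the contraction map on $\mathcal C_i(G)$ has distortion $o_P(n^{1/3})$. With Step 2, the rescaled components are at GHP distance $o_P(1)$. ∎

## 7. The quenched limit

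We now prove Theorem 1(b). Put
$$\delta=1/100,\qquad t_0=t-\lceil n^{1-\delta}\rceil.$$
It suffices to treat bounded Lipschitz functions $\Phi$ of the first $m$ coordinates, normalised so that $\mathbb E\Phi(\mathbf Z(D[x_\star],\lambda))=0$. Write $\Phi_A=\Phi(\mathbf Z(G[A]))$.

Let $X'$ agree with $X$ until time $t_0$ and then continue independently on the same graph. Primes denote the objects of Section 5 for $X'$, and $G'=G[V']$. Then
$$\mathbb E\Big[\mathbb E\big[\Phi_V\mathbf 1_{\mathcal E}\mid G,X[0,t_0]\big]^2\Big]=\mathbb E[\Phi_V\Phi_{V'}\mathbf 1_{\mathcal E}].\tag{12}$$
Both assertions of (b) follow if (12) tends to zero. This is a form of noise sensitivity; compare [19] for the Erdős–Rényi graph. We will compute $\Phi_V$ by a query algorithm on $G'$ that satisfies (1).

### 7.1 The algorithm

Condition on $\mathcal F'$. Only the pairing inside $G'$ is then unknown.

1. Run $X$ from time $t_0$ to time $t$, querying edges of $G'$ as needed. Let $W=\{X_{t_0},\dots,X_t\}$. Now $V$ is known, and $V'\setminus W=V\cap V'$.
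2. Choose $\lceil n^{1/3+\delta}\rceil$ independent uniform *seeds* in $[n]$, and declare those in $V$ discovered. Inspect, one at a time, the partner of every half-edge at a discovered vertex. If the partner's vertex is in $V$, it becomes discovered. Each inspection of an unknown edge of $G'$ is a query.

The final discovered set $H$ is the union of the components of $G[V]$ that contain seeds. By (10) and Theorem A, whp on $\mathcal E$ each of the $m$ largest components contains a seed. Also, on $\mathcal E$,
$$\mathbb E\big[|H|\,\big|\,G,X\big]\le\frac{\lceil n^{1/3+\delta}\rceil}{n}\sum_i|\mathcal C_i(G[V])|^2=O_P(n^{2/3+\delta}).$$
Vacant vertices have degree at most $\log^2n$. So whp on $\mathcal E$,
$$\Phi_H=\Phi_V,\qquad\operatorname{vol}(H)\le M:=n^{2/3+2\delta}.\tag{13}$$
In particular, there are at most $M$ inspections.

### 7.2 Its blobs are small

**Lemma 8.** *Whp on $\mathcal E$, the blobs of this algorithm satisfy (1).*

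*Proof.* By Lemma 7 we may work on $\mathcal R'$. Balls and distances refer to $G'$. Volumes use the degrees in $G$, which dominate those in $G'$.

Call the components of $G'[V'\setminus W]$ *pieces*. Each piece is contained in $H$ or disjoint from it. Call the components of $G'[V'\cap(W\cup H)]$ *clumps*. Every queried edge has both ends in $W\cup H$, so every blob lies in a clump. We show that the following four claims hold whp on $\mathcal E$.

**Claim 1.** *For $1\le r\le n^{1/10}$, every ball of radius $r$ has at most $r^2\log^7n$ vertices, and hence volume at most $r^2\log^9n$.*

We may take $r$ to be an integer. Given $\mathcal F'$, explore $G'$ breadth first from a fixed vertex for at most $N=\lfloor r^2\log^7n\rfloor-1\le n^{1/4}$ queries. The number $A_j$ of unpaired half-edges at visited vertices has increments bounded by $\log^2n$. Write $d'_v$ for the degrees in $G'$. Since $d(d-2)\ge-1$, the drift of $A_j$ is at most
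$$\frac{\sum_vd_v'(d_v'-2)+j+1}{\sum_vd_v'-2j-1}\le Cn^{-1/3},$$
by (10). Azuma's inequality gives $\max_{j\le N}A_j\le\sqrt N\log^3n$, except with probability $e^{-c\log^2n}$.

If the ball were too large, all $N$ queries would be made from the first $r$ generations. Each generation makes at most $\max_j A_j$ of them. Then $N\le r\sqrt N\log^3n$, which is false. A union bound proves the claim.

For Claims 2 and 3, condition on $G$ and $X'$. Embed the continuation of $X$ in a continuous-time walk $\tilde X$ started at $X_{t_0}$. Whp
$$\tilde X[0,n^{1-\delta}/2]\subset W\subset\tilde X[0,2n^{1-\delta}].$$

**Claim 2.** *Every piece has diameter at most $n^{2\delta}$.*

By (10) and (11), whp $G'$ has at most $n^2$ self-avoiding paths with $\lfloor n^{2\delta}\rfloor$ edges. They lie in $\mathcal K$ by Lemma 5. By (3), each is missed by $\tilde X[0,n^{1-\delta}/2]$ with probability at most $\ell\exp(-cn^\delta/\log^2n)$. So whp $W$ meets them all.

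**Claim 3.** *Every component of $G'[V'\cap W]$ has at most $\log^5n$ vertices.*

Let $B\subset\mathcal K$ be a ball of radius $\log^5n$. By (3) and Claim 1, from any starting point the probability of visiting $B$ during $[T,T+2n^{1-\delta}]$ is at most
$$n^{-10}+(1+2n^{1-\delta})\pi(B)\le n^{-\delta/2}.$$
By the strong Markov property, with probability at least $1-n^{-2}$ the visits to $B$ before time $2n^{1-\delta}$ are covered by $1+4/\delta$ intervals of length $T$. Whp no interval of length $T$ in $[0,n]$ contains more than $3T$ steps. So whp $|W\cap B|\le CT<\log^5n$ for all these balls, which proves the claim.

**Claim 4.** *Every ball of radius $r=n^{3\delta}$ contains at most four pieces that lie in $H$.*

Call a vertex of $V'$ an *entrance* if it is a seed, or if it is first discovered from a vertex outside $V'$. The first discovered vertex of a piece is an entrance. It therefore suffices to show that each ball contains at most four entrances.

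Condition now on both trajectories and on the pairs forming $G'$, but on no other edges. The remaining half-edges are paired uniformly, subject to no two at $V'$ being paired together. By (9), at least $cn$ of them lie at $V'$, because $X'$ uses none of the half-edges counted there and $X$ uses $o(n)$. During the first $M$ inspections, those at $V'$ whose partners are still unknown remain exchangeable, and there are at least $cn/2$ of them.

An entrance which is not a seed lies in $V\cap V'$. The edge by which it is discovered belongs to neither trajectory, is not in $G'$, and has not been inspected earlier. So each of the first $M$ inspections creates an entrance in a fixed ball $B$ with conditional probability at most
$$C\operatorname{vol}(B)/n\le Cn^{7\delta-1},$$
by Claim 1. The same bound holds for each seed. The probability that the seeds and these inspections create five entrances in $B$ is at most
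$$(CMn^{7\delta-1})^5=O(n^{45\delta-5/3})=o(1/n).$$
A union bound and (13) prove the claim.

We next show that each clump lies in a ball of radius $r=n^{3\delta}$. If not, it contains a path from some vertex $v$ to distance $\lfloor r/2\rfloor$ from $v$, staying within that distance. The pieces met by this path lie in $H$ and, by Claim 2, in the ball of radius $r$ about $v$. By Claim 4 there are at most four of them. The distances from $v$ to their vertices are covered by four intervals of length $n^{2\delta}$. So these pieces miss some $r/20$ consecutive distances in $[0,\lfloor r/2\rfloor]$. The path crosses that range using only vertices of $W$, which contradicts Claim 3.

By Claim 1, every clump therefore has volume at most $n^{7\delta}$. At most $M$ clumps meet $H$. There are at most $|W|$ others, and by Claim 3 each of those has volume at most $\log^7n$. Consequently
$$\sum_{\text{blobs }B}\operatorname{vol}(B)^3\le n^{2/3+23\delta}+2n^{1-\delta}\log^{21}n\le n/\log^4n.\qquad∎$$

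### 7.3 Conclusion

By Lemmas 7 and 8 and Markov's inequality, there is an $\mathcal F'$-measurable event $\mathcal R''\subset\mathcal R'$ with $\mathbb P(\mathcal E\triangle\mathcal R'')\to0$, on which the conditional probability that (1) fails tends to zero uniformly.

Take any sequence of outcomes of $\mathcal F'$ in $\mathcal R''$. By (10), Theorem 2 applies to $G'$ and our algorithm. The bounded variable $\Phi_H$ is determined by what the algorithm has seen, and the conditional mean of $\Phi_{V'}$ given this information tends to zero in probability. Since the sequence of outcomes was arbitrary,
$$\mathbb E[\Phi_H\Phi_{V'}\mid\mathcal F']\to0\quad\text{uniformly on }\mathcal R''.$$
Using (13),
$$\mathbb E[\Phi_V\Phi_{V'}\mathbf 1_{\mathcal E}]=\mathbb E[\Phi_H\Phi_{V'}\mathbf 1_{\mathcal R''}]+o(1)\to0.$$
So (12) tends to zero. This proves (b) and completes the proof of Theorem 1. ∎
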